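\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sbc}{\sigma_{\mathrm{bc}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the superposition principle\\ for particle-like wavepackets}
\author{Claude}
\date{Autonomous unpublished manuscript}
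\maketitle

\begin{abstract}
Babin and Figotin proved that a nonlinear dispersive system evolves a generic sum of particle-like wavepackets almost as the sum of the individual solutions, uniformly in the positions of the packets. We give a short self-contained proof. The modulus of the Fourier transform of a solution is dominated by the modulus of the transformed initial datum, convolved with a measure of bounded mass. Positions do not enter this bound, and it reduces all interactions between different packets to a single one-dimensional integral. Neither auxiliary evolution systems nor spatial localization of solutions are needed. The argument also permits resonances between different packets and bounded measurable susceptibilities, and it requires no relation between the two small parameters.
\end{abstract}

\section{Introduction}

We consider waves in a homogeneous nonlinear medium, modelled by the Cauchy problem
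\begin{equation}
\partial_\tau U=-\frac{\ii}{\varrho}L(-\ii\nabla)U+F(U),\qquad U(r,0)=H(r),\qquad r\in\R^d,
\label{pde}
\end{equation}
in which (i) the unknown takes values in $\mathbb{C}^{2J}$; (ii) the symbol $L(k)$ is a Hermitian matrix; (iii) $F$ is a translation invariant, possibly nonlocal, polynomial without constant or linear terms; (iv) $\varrho>0$ is small. The model \emph{wavepacket} is
\[
H(r)=\Phi\bigl(\beta(r-r_*)\bigr)\,\ee^{\ii k_*\cdot(r-r_*)}\,v,\qquad L(k_*)v=\omega(k_*)v,
\]
with a Schwartz envelope $\Phi$ and a second small parameter $\beta$. It has amplitude of order one and width $1/\beta$, starts at the \emph{position} $r_*$, and travels with velocity $\nabla\omega(k_*)/\varrho$. Two packets with different velocities overlap for a time of order $\varrho/\beta$. One therefore expects the solution issuing from their sum to equal the sum of the two individual solutions up to an error of about $\varrho/\beta$, although each of these solutions is fully nonlinear.

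Babin and Figotin established this \emph{superposition principle} in \cite{BF1} by expanding the solution operator in a power series and estimating its cross terms. The main result of their paper \cite{BF3} is a version for general \emph{particle-like} wavepackets which is uniform in the positions. Its proof replaces (\ref{pde}) by a wavepacket interaction system, then by the time average of that system (both come from \cite{BF2}), and then by a decoupled system. The averaged system is solved in position-dependent spaces of differentiable functions of $k$, which shows that the packets stay localized in space. The coupling terms are then integrated by parts in $k$ away from the moment of collision. A different line of work treats smooth localized envelopes in the scaling $\varrho=\beta^2$ by multiscale expansions, and goes on to describe the phase and envelope shifts caused by a collision; see \cite{PW}, \cite{CCSU}, \cite{LMS}. We know of no other proof in the generality of \cite{BF3}.

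The proof below works only with exact solutions of (\ref{pde}) and never differentiates them in $k$. It has three ingredients.

\begin{itemize}
\item After the linear oscillation is factored out, the size and the time variation of each Fourier mode are bounded by $\nu*|\hat H|$, where $\nu$ is a positive measure of bounded mass. This majorant does not see the position, and it inherits the regularity of $|\hat H|$.

\item A solution with single-wavepacket data stays concentrated near its carrier modes. This is one weighted Gronwall estimate, and it is the only place where a resonance condition is used.

\item Integration in time damps an interaction with frequency mismatch $\phi$ by the factor $\min(1,\varrho/|\phi|)$. If two input waves have different group velocities, then $\phi$ is strictly monotone along suitable lines on which the sum of their wavevectors is fixed. The integral of the damping factor along such a line is $O(\varrho|\ln\varrho|)$, whether or not $\phi$ vanishes on it.
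\end{itemize}

The tools are familiar. The setting, the notion of resonance invariance and the integration by parts in time are those of \cite{BF1}--\cite{BF3}, and the second ingredient is a weighted variant of the wavepacket preservation of \cite{BF2}. Convolution majorants of Fourier transforms are well known for the Navier--Stokes equations \cite{LS}, \cite{Bh}. Transversality is used here as in bilinear Strichartz estimates \cite{Bo}; see \cite{Ge} for its relation to resonances. Concluding from a small residual by Gronwall's inequality is standard in modulation theory \cite{KSM}. Our contribution is to combine the majorant with transversality, so that the packets need not be followed in space.

Section 2 states the theorem, and Section 3 lists the conditions on the equation. Section 4 contains the majorant and the estimate of the time integral, and Section 5 the concentration estimate. Section 6 completes the proof and ends with extensions and an example.

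\section{Statement of results}

\subsection{Wavepackets and the solution operator}

Put $h=\hat H$ and $\hat U(k,\tau)=\ee^{-\ii\tau L(k)/\varrho}u(k,\tau)$. Then (\ref{pde}) becomes
\begin{equation}
u=h+\cF(u),\qquad
\cF(u)(\tau)=\int_0^\tau \ee^{\ii tL/\varrho}\hat F\bigl(\ee^{-\ii tL/\varrho}u(t)\bigr)\dd t,
\label{int}
\end{equation}
where $\hat F$ is the Fourier form of $F$. We write $\|\cdot\|$ for the norm of $L^1(\R^d)$ and set $E=C([0,\tau_*],L^1)$. For $\|h\|\le R$ equation (\ref{int}) has a unique solution $\cG(h)\in E$, and $\|\cG(h)\|_E\le 2R$, with $\tau_*>0$ depending only on $R$ and $F$ (see Section 4). The eigenvalues of $L(k)$ are denoted by $\omega_{n,\zeta}(k)=\zeta\omega_n(\zeta k)$, where $n=1,\dots,J$ and $\zeta=\pm$, and its orthogonal eigenprojections by $\Pi_{n,\zeta}(k)$.

\begin{definition}[particle-like wavepacket]\label{packet}
Fix $0<\epsilon<1$, $s>0$ and $C_0\ge1$. A function $h=h(\beta;k)$ is a particle-like wavepacket with $nk$-pair $(n,k_*)$, position $r_*$ and degree of regularity $s$ if
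\begin{equation}
h=h_++h_-+h_0,\qquad \|h\|\le C_0,\qquad \|h_0\|\le C_0\beta^s,
\label{wp1}
\end{equation}
and for $\zeta=\pm$
\begin{gather}
h_\zeta=\Pi_{n,\zeta}h_\zeta,\qquad h_\zeta(k)=0\ \text{ if }\ |k-\zeta k_*|>C_0\beta^{1-\epsilon},
\label{wp2}\\
\bigl\|\nabla_k\bigl(\ee^{\ii r_*\cdot k}h_\zeta\bigr)\bigr\|\le C_0\beta^{-1-\epsilon}.
\label{wp3}
\end{gather}
We call $h_0$ the tail of $h$.
\end{definition}

The particle-like wavepackets of \cite[Definitions 2.1, 2.2]{BF3} have these properties, with $C_0$ independent of $\beta$ and $r_*$.

\subsection{Formulation of the superposition principle}

Conditions \ref{lin} and \ref{nonlin} below are assumed throughout. Resonance invariance is defined in Subsection 3.3.

\begin{theorem}[superposition principle]\label{main}
Let $h_1,\dots,h_N$ be particle-like wavepackets with $nk$-pairs $(n_l,k_{*l})$, arbitrary positions $r_{*l}$, and $N\max_l\|h_l\|\le R$. Assume that the spectrum $S=\{(n_l,k_{*l})\}$ is universally resonance invariant, or only that each of its pairs is resonance invariant by itself. Assume also that
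\begin{equation}
\nabla\omega_{n_l}(k_{*l})\ne\nabla\omega_{n_{l'}}(k_{*l'})\quad\text{for } l\ne l'.
\label{vel}
\end{equation}
Then for $0<\beta,\varrho\le1/2$ the remainder
\begin{equation}
D=\cG\Bigl(\sum_{l=1}^N h_l\Bigr)-\sum_{l=1}^N\cG(h_l)
\label{D}
\end{equation}
satisfies
\begin{equation}
\|D\|_E\le C\frac{\varrho}{\beta^{1+\epsilon}}|\ln\varrho|+C\beta^s.
\label{est1}
\end{equation}
If $\beta^2\le C_1\varrho$, then $|\ln\varrho|$ can be replaced by $|\ln\beta|$. If in addition $s\ge1-\epsilon$, then
\begin{equation}
\|D\|_E\le C\frac{\varrho}{\beta^{1+\epsilon}}|\ln\beta|.
\label{est2}
\end{equation}
The time $\tau_*$ depends only on $R$ and $F$, and $C$ is independent of $\beta$, $\varrho$ and the positions. The estimates also hold on any longer fixed interval on which the $N+1$ solutions in (\ref{D}) exist and are uniformly bounded in $L^1$.
\end{theorem}

\begin{remark}[the tail term]\label{tail}\upshape
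Estimate (\ref{est2}) is the conclusion of \cite[Theorem 2.14]{BF3}. No restriction on $s$ is written in that statement, but the estimate from which it is deduced, \cite[Theorem 7.3]{BF3}, contains the additional term $C\beta^s$. Example \ref{ex} shows that for $s<1-\epsilon$ this term cannot be dropped. Thus Theorem \ref{main} gives the estimate with the tail term for every $s$, and (\ref{est2}) for every $s$ for which it is true. The separate results of \cite{BF3} on the preservation of positions and on distant packets with equal velocities are neither used nor reproved here.
\end{remark}

\section{Conditions and definitions}

The two conditions below follow from \cite[Conditions 3.2, 3.5]{BF3}.

\subsection{Linear part}

\begin{condition}[linear part]\label{lin}
The $2J\times2J$ matrix $L(k)$ is Hermitian. Outside a closed null set $\sbc$ of band-crossing points we have $L=\sum_{n,\zeta}\omega_{n,\zeta}\Pi_{n,\zeta}$, where the functions $\omega_{n,\zeta}(k)=\zeta\omega_n(\zeta k)$ are real and of class $C^1$, and the $\Pi_{n,\zeta}(k)$ are measurable, mutually orthogonal projections whose sum is the identity.
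\end{condition}

A \emph{mode} is a triple $\mu=(n,\zeta,k)$, with \emph{label} $(n,\zeta)$ and wavevector $k$. We write
\[
\omega(\mu)=\omega_{n,\zeta}(k),\qquad \Pi(\mu)=\Pi_{n,\zeta}(k),\qquad f(\mu)=\Pi(\mu)f(k)
\]
for a vector function $f$. The group velocity of $\mu$ is $\nabla\omega(\mu)=\nabla\omega_{n,\zeta}(k)$. Integration in $\mu$ means summation over labels and integration in $k$, so that
\begin{equation}
\|f\|\le\int|f(\mu)|\dd\mu\le2J\|f\|.
\label{norms}
\end{equation}
The distance between two modes is $\min(1,|k-k'|)$ if their labels agree, and $1$ otherwise.

\subsection{Nonlinear part}

\begin{condition}[nonlinearity]\label{nonlin}
There is a finite set $\fM\subset\{2,3,\dots\}$ such that $\hat F(f)=\sum_{m\in\fM}\hat F^{(m)}(f,\dots,f)$, where
\[
\hat F^{(m)}(f_1,\dots,f_m)(k)=\int\chi^{(m)}(k_1,\dots,k_m)\bigl[f_1(k_1),\dots,f_m(k_m)\bigr]\dd k_1\cdots\dd k_{m-1}
\]
and $k_m=k-k_1-\dots-k_{m-1}$. The susceptibilities $\chi^{(m)}$ are measurable $m$-linear tensors of norm at most $C_\chi$.
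\end{condition}

Accordingly, $\cF(u)=\sum_m\cF^{(m)}(u,\dots,u)$ with $m$-linear operators $\cF^{(m)}$.

\subsection{Resonance invariant spectra}

An \emph{interaction} of order $m\in\fM$ is a string of modes $\xi=(\mu_0;\mu_1,\dots,\mu_m)$ whose wavevectors satisfy $k_0=k_1+\dots+k_m$. Its \emph{output} is $\mu_0$, its \emph{inputs} are $\mu_1,\dots,\mu_m$, and its \emph{phase} is
\[
\phi(\xi)=\omega(\mu_0)-\omega(\mu_1)-\dots-\omega(\mu_m).
\]
Integration in $\xi$ means summation over the $m+1$ labels and integration in $k_1,\dots,k_m$.

\begin{definition}[resonance invariance]\label{res}
A finite nonempty set $Z$ of modes is resonance invariant if (i) the wavevectors of its elements, and all sums of $m\in\fM$ of them (repetitions allowed), lie outside $\sbc$; (ii) every interaction with all inputs in $Z$ and with $\phi=0$ has its output in $Z$.
\end{definition}

The \emph{carrier modes} of the pair $(n_l,k_{*l})$ form the set
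\[
Z_l=\{(n_l,+,k_{*l}),\ (n_l,-,-k_{*l})\}.
\]
Both have group velocity $\nabla\omega_{n_l}(k_{*l})$. The pair is called resonance invariant if $Z_l$ is, and the spectrum $S$ is called resonance invariant if $\bigcup_lZ_l$ is. A resonance invariant $S$ is \emph{universally resonance invariant} if, in every interaction as in (ii), the inputs consist of one copy of the output together with complete couples $Z_l$. This is \cite[Definitions 3.6, 3.8]{BF3} in the present notation; (i) is a standing assumption there. In the universal case the output of such an interaction is one of its inputs. Hence \emph{if $S$ is universally resonance invariant, then every $Z_l$ is resonance invariant}.

\section{Integrated evolution equation}

The matrices $\ee^{\ii tL(k)/\varrho}$ are unitary. By Young's inequality, for $\|u\|_E,\|v\|_E\le B$,
\begin{equation}
\|\cF(u)(\tau)-\cF(v)(\tau)\|\le C_B\int_0^\tau\|u(t)-v(t)\|\dd t,\qquad C_B=C_\chi\sum_{m\in\fM}mB^{m-1}.
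\label{lip}
\end{equation}
If $\|h\|\le R$ and $\tau_*C_{2R}\le1/2$, the map $u\mapsto h+\cF(u)$ is therefore a contraction of the ball $\|u\|_E\le2R$. This defines $\cG$; uniqueness in $E$ follows from (\ref{lip}) and Gronwall's inequality. The integrand in (\ref{int}) is continuous in $L^1$ by dominated convergence, so solutions belong to $C^1([0,\tau_*],L^1)$. By Fubini's theorem we may take $u(k,\cdot)$ to be absolutely continuous for almost every $k$.

From now on $\tau_*$ and $B$ are arbitrary fixed numbers, $0<\varrho\le1/2$, and a \emph{solution} is a solution of (\ref{int}) with $\|u\|_E\le B$. Constants $C$ may depend on $L$, $F$, $\tau_*$, $B$, on the finite sets of modes under consideration, and on the exponent $a$ introduced in Section 5. They never depend on $\varrho$ or on the particular solution.

\begin{lemma}[pointwise majorant]\label{maj}
For a solution $u$ with datum $h$ put
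\[
V(k)=|h(k)|+\int_0^{\tau_*}|\partial_tu(k,t)|\dd t .
\]
Then $\|V\|\le C$, and $V\le\nu*|h|$ almost everywhere for a positive measure $\nu$ of mass at most $C$.
\end{lemma}

\begin{proof}
By (\ref{int}), $|\partial_tu|\le C_\chi\sum_m|u|^{*m}$, where $*m$ denotes a convolution power. This gives $\|V\|\le C$. Define $V^\tau$ as $V$, with $\tau$ in place of $\tau_*$, and put $K=C_\chi\sum_mV^{*(m-1)}$. Since $|u(t)|\le V^t\le V$, we have
\[
V^\tau\le|h|+\int_0^\tau K*V^t\dd t .
\]
Iterating this inequality $j$ times yields
\[
V\le\sum_{i<j}\frac{\tau_*^i}{i!}K^{*i}*|h|+\frac{\tau_*^j}{j!}K^{*j}*V,
\]
where $K^{*0}$ is the unit mass at the origin. The last term tends to zero in $L^1$. So we can take $\nu=\sum_{i\ge0}\tau_*^iK^{*i}/i!$, whose mass is $\exp(\tau_*\|K\|)\le C$.
\end{proof}

Let $u_1,\dots,u_m$ be solutions, and let $V_1,\dots,V_m$ be the corresponding functions of Lemma \ref{maj}. For an interaction $\xi$ set
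\[
T(\xi,\tau)=\int_0^\tau\ee^{\ii t\phi(\xi)/\varrho}A(t)\dd t,\qquad
A(t)=\Pi(\mu_0)\chi^{(m)}\bigl[u_1(\mu_1,t),\dots,u_m(\mu_m,t)\bigr].
\]
Inserting the spectral decomposition of $L$ into (\ref{int}), we see that $\cF^{(m)}(u_1,\dots,u_m)(\mu_0,\tau)$ is the integral of $T$ over the interactions with output $\mu_0$. Hence, for any weight $w\ge0$,
\begin{equation}
\int w(\mu)\,\bigl|\cF^{(m)}(u_1,\dots,u_m)(\mu,\tau)\bigr|\dd\mu\le\int w(\mu_0)\,|T(\xi,\tau)|\dd\xi .
\label{rep}
\end{equation}

\begin{lemma}[time averaging]\label{osc}
For $0\le\tau\le\tau_*$ and almost every $\xi$,
\begin{align}
|T(\xi,\tau)|&\le C_\chi\int_0^\tau\prod_{j=1}^m|u_j(\mu_j,t)|\dd t,
\label{T1}\\
|T(\xi,\tau)|&\le C\min\Bigl(1,\frac{\varrho}{|\phi(\xi)|}\Bigr)\prod_{j=1}^mV_j(k_j).
\label{T2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is immediate. For the second put $\Theta(t)=\int_t^\tau\ee^{\ii t'\phi/\varrho}\dd t'$, so that $|\Theta|\le\min(\tau_*,2\varrho/|\phi|)$. Integration by parts gives $T=\Theta(0)A(0)+\int_0^\tau\Theta A'\dd t$. Both $\sup_t|u_j(\mu_j,t)|$ and $\int_0^\tau|\partial_tu_j(\mu_j,t)|\dd t$ are at most $V_j(k_j)$. By the product rule, $|A(0)|+\int_0^\tau|A'|\dd t\le(m+1)C_\chi\prod_jV_j(k_j)$.
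\end{proof}

\section{Concentration near the carrier modes}

\begin{lemma}[concentration]\label{conc}
Let $Z$ be resonance invariant, $a>0$, and $w(\mu)=\dist(\mu,Z)^a$. For a solution $u$ put $y(\tau)=\int w(\mu)|u(\mu,\tau)|\dd\mu$. Then
\[
y(\tau)\le C\bigl(y(0)+\varrho\bigr),\qquad0\le\tau\le\tau_*.
\]
\end{lemma}

\begin{proof}
There are finitely many interactions with all inputs in $Z$ and output outside $Z$. By Definition \ref{res}, $\phi$ is nonzero and continuous at each of them. Choose $c>0$ and $0<\kappa<1$ so that $|\phi|\ge c$ for every interaction obtained from one of these by moving each input wavevector by less than $\kappa$, all labels being kept. We claim that
\begin{equation}
|\phi(\xi)|<c\quad\Longrightarrow\quad\dist(\mu_0,Z)\le\frac1\kappa\sum_{j=1}^m\dist(\mu_j,Z).
\label{alt}
\end{equation}
If some input has $\dist(\mu_j,Z)\ge\kappa$, this holds because distances do not exceed $1$. Otherwise move each input to a nearest point of $Z$, keeping all labels. The output moves by at most $\sum_j\dist(\mu_j,Z)$, and by the choice of $c$ it arrives in $Z$. This proves (\ref{alt}).

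Now apply (\ref{rep}) to each term of $u=h+\sum_m\cF^{(m)}(u,\dots,u)$. By (\ref{T2}) and $w\le1$, the interactions with $|\phi|\ge c$ contribute at most $C\varrho$. For the others (\ref{alt}) gives $w(\mu_0)\le(m/\kappa)^a\sum_jw(\mu_j)$, so by (\ref{T1}) and (\ref{norms}) they contribute at most $C\int_0^\tau y\dd t$. Thus
\[
y(\tau)\le y(0)+C\varrho+C\int_0^\tau y(t)\dd t,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Superposition principle and smallness of the coupling terms}

We first list the properties of the data that the proof uses. They involve only moduli of Fourier transforms, and hence no positions. As usual, $W^{1,1}$ is the space of integrable functions with integrable weak gradient.

\begin{condition}[initial data]\label{data}
The sets $Z_1,\dots,Z_N$ are resonance invariant, and modes taken from two different sets have different group velocities. For some $a>0$, $\eta\ge0$ and $\Lambda\ge1$, and for every $l$, the datum $h_l$ satisfies
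\begin{gather}
\int w_l(\mu)|h_l(\mu)|\dd\mu\le\eta,\qquad\text{where } w_l=\dist(\cdot,Z_l)^a,
\label{H1}\\
|h_l|\le g_l+b_l,\qquad\|g_l\|\le B,\qquad\|\nabla g_l\|\le\Lambda,\qquad\|b_l\|\le\eta,
\label{H2}
\end{gather}
with nonnegative functions $g_l\in W^{1,1}(\R^d)$ and $b_l\in L^1(\R^d)$.
\end{condition}

Constants do not depend on $\eta$ or $\Lambda$.

\begin{lemma}[transversal phase]\label{line}
Let $\Omega\subset\R^d$ be open and convex, of diameter at most $2$. Let $\psi\in C^1(\Omega)$ be real, with $p\cdot\nabla\psi\ge\gamma>0$ for a fixed unit vector $p$. Then for $f\in W^{1,1}(\R^d)$
\[
\int_\Omega\min\Bigl(1,\frac{\varrho}{|\psi|}\Bigr)|f|\dd k\le C_\gamma\,\varrho|\ln\varrho|\,\|\nabla f\| ,
\]
where $C_\gamma$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
A line in the direction $p$, parametrized by arclength $t$, meets $\Omega$ in an interval $I$ of length at most $2$. On $I$ we have $|\psi|\ge\gamma|t-t_0|$, where $t_0$ is the zero of $\psi$ if there is one, the left end of $I$ if $\psi>0$, and the right end if $\psi<0$. Hence
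\[
\int_I\min\Bigl(1,\frac{\varrho}{|\psi|}\Bigr)\dd t\le2\varrho+2\int_\varrho^2\frac{\varrho}{\gamma t}\dd t\le C_\gamma\,\varrho|\ln\varrho| .
\]
On almost every such line $f$ is integrable and absolutely continuous, so $|f|$ is bounded there by $\int_\R|p\cdot\nabla f|\dd t$. Multiply the two bounds and integrate over the lines.
\end{proof}

\begin{lemma}[small coupling terms]\label{cross}
Let Condition \ref{data} hold, and let $u_l$ be solutions with data $h_l$. If $l_1,\dots,l_m$ are not all equal, then
\[
\bigl\|\cF^{(m)}(u_{l_1},\dots,u_{l_m})\bigr\|_E\le C\bigl(\Lambda\varrho|\ln\varrho|+\eta\bigr).
\]
\end{lemma}

\begin{proof}
By (\ref{norms}) and (\ref{rep}) it suffices to bound $\int|T|\dd\xi$. The estimates (\ref{T1}) and (\ref{T2}) treat all inputs alike, so after renumbering inputs and data we may assume that $l_1=1$ and $l_2=2$. Let $3\gamma>0$ be the least value of $|\nabla\omega(z_2)-\nabla\omega(z_1)|$ for $z_1\in Z_1$, $z_2\in Z_2$. Choose $0<\kappa<1$ so that, whenever $z\in Z_1\cup Z_2$ and $\dist(\mu,z)<\kappa$, the wavevector of $\mu$ lies outside $\sbc$ and $|\nabla\omega(\mu)-\nabla\omega(z)|\le\gamma$.

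If $\dist(\mu_1,Z_1)\ge\kappa$ or $\dist(\mu_2,Z_2)\ge\kappa$, then $1\le\kappa^{-a}(w_1(\mu_1)+w_2(\mu_2))$. By (\ref{T1}), Lemma \ref{conc} and (\ref{H1}), such interactions contribute at most $C(\eta+\varrho)$.

It remains to treat, for each of the finitely many $z_1\in Z_1$ and $z_2\in Z_2$, the region
\begin{equation}
\dist(\mu_1,z_1)<\kappa,\qquad\dist(\mu_2,z_2)<\kappa .
\label{near}
\end{equation}
Here we use (\ref{T2}). By Lemma \ref{maj} and (\ref{H2}), $V_l\le M_l+Q_l$, where $M_l=\nu_l*g_l$ and $Q_l=\nu_l*b_l$ satisfy
\[
\|M_l\|\le C,\qquad\|\nabla M_l\|\le C\Lambda,\qquad\|Q_l\|\le C\eta .
\]
Therefore
\[
V_1(k_1)V_2(k_2)\le M_1(k_1)M_2(k_2)+M_1(k_1)Q_2(k_2)+Q_1(k_1)V_2(k_2),
\]
and the last two terms contribute at most $C\eta$.

For the first term replace the variable $k_2$ by $q=k_1+k_2$, and put $f_q(k_1)=M_1(k_1)M_2(q-k_1)$. As a function of $(k_1,q)$ it belongs to $W^{1,1}(\R^{2d})$. So $f_q\in W^{1,1}(\R^d)$ for almost every $q$, and
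\[
\int\|\nabla f_q\|\dd q\le\|\nabla M_1\|\,\|M_2\|+\|M_1\|\,\|\nabla M_2\|\le C\Lambda .
\]
Fix all labels and the variables $q,k_3,\dots,k_m$. This fixes the output mode. The conditions (\ref{near}) confine $k_1$ to the intersection of two open balls of radius $\kappa$, and there
\[
\nabla_{k_1}\phi=\nabla\omega(\mu_2)-\nabla\omega(\mu_1).
\]
If $p$ is the unit vector in the direction of $\nabla\omega(z_2)-\nabla\omega(z_1)$, then $p\cdot\nabla_{k_1}\phi\ge3\gamma-2\gamma=\gamma$. Apply Lemma \ref{line} to the integral in $k_1$, then integrate in $q,k_3,\dots,k_m$ and sum over the labels. The result is at most
\[
C\varrho|\ln\varrho|\int\|\nabla f_q\|\dd q\ \prod_{j=3}^m\|V_{l_j}\|\le C\Lambda\varrho|\ln\varrho| .
\]
Since $\Lambda\ge1$ and $\varrho\le1/2$, this bound also absorbs the term $C\varrho$ found above.
\end{proof}

\begin{theorem}[general superposition principle]\label{gen}
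Let Condition \ref{data} hold. Let $u_l$ and $u$ be solutions with data $h_l$ and $\sum_lh_l$ respectively. Then
\[
\Bigl\|u-\sum_{l=1}^Nu_l\Bigr\|_E\le C\bigl(\Lambda\varrho|\ln\varrho|+\eta\bigr).
\]
\end{theorem}

\begin{proof}
Put $v=\sum_lu_l$. By (\ref{int}),
\[
u-v=\bigl[\cF(u)-\cF(v)\bigr]+\Bigl[\cF(v)-\sum_l\cF(u_l)\Bigr].
\]
By multilinearity the second bracket is a finite sum of terms covered by Lemma \ref{cross}. By (\ref{lip}), the norm of the first bracket at time $\tau$ is at most $C_{NB}\int_0^\tau\|u-v\|\dd t$. Gronwall's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify Condition \ref{data}. The carrier sets $Z_l$ are resonance invariant by Subsection 3.3, and their group velocities differ by (\ref{vel}). Take
\[
a=\frac{s}{1-\epsilon},\qquad g_l=|h_{l,+}|+|h_{l,-}|,\qquad b_l=|h_{l,0}| .
\]
By (\ref{wp2}), $w_l\le(C_0\beta^{1-\epsilon})^a=C_0^a\beta^s$ on the modes where $h_{l,+}$ or $h_{l,-}$ is nonzero. Together with (\ref{wp1}) and $w_l\le1$, this gives (\ref{H1}) and $\|b_l\|\le\eta$ with $\eta=C\beta^s$, where $C$ now depends on $C_0$ as well. The vectors $h_{l,+}(k)$ and $h_{l,-}(k)$ are orthogonal, so $\|g_l\|\le2\|h_l-h_{l,0}\|\le4C_0$.

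If $f\in W^{1,1}$, then $|f|\in W^{1,1}$ and $|\nabla|f||\le|\nabla f|$, by the triangle inequality along lines. Apply this to $f=\ee^{\ii r_{*l}\cdot k}h_{l,\zeta}$, whose modulus is $|h_{l,\zeta}|$. Then (\ref{wp3}) gives $\|\nabla g_l\|\le\Lambda$ with $\Lambda=2C_0\beta^{-1-\epsilon}$.

Theorem \ref{gen} with $B=\max(2R,4C_0)$ now yields (\ref{est1}). On a longer interval, replace $2R$ by the assumed bound on the solutions. Finally, if $\beta^2\le C_1\varrho$, then $|\ln\varrho|\le2|\ln\beta|+|\ln C_1|\le C|\ln\beta|$. If also $s\ge1-\epsilon$, then $\beta^s\le\beta^{1-\epsilon}\le C_1\varrho\beta^{-1-\epsilon}$, and (\ref{est2}) follows.
\end{proof}

\subsection{Generalizations}

Theorem \ref{gen} contains more than Theorem \ref{main}. First, a set $Z_l$ may consist of the carriers of several resonantly coupled packets, such as a wave and its second harmonic. The verification above applies when $h_l$ is the sum of these particle-like packets; compare \cite[Theorem 7.7]{BF3}. The union of the sets $Z_l$ need not be resonance invariant.

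Second, Condition \ref{data} is preserved when $h_l$ is multiplied by any measurable scalar function of modulus at most one. The data therefore need not have positions at all.

Third, the factor $\beta^{-\epsilon}$ comes only from hypothesis (\ref{wp3}). Suppose that
\[
h_l(k)=\beta^{-d}\,\ee^{-\ii k\cdot r_{*l}}\,\hat\Phi_l\bigl((k-k_{*l})/\beta\bigr)\,\Pi_{n_l,+}(k)v_l
\]
with Schwartz functions $\Phi_l$ and unit vectors $v_l$. Taking $g_l=\beta^{-d}|\hat\Phi_l((k-k_{*l})/\beta)|$ and $b_l=0$, we obtain $\|D\|_E\le C_a(\varrho\beta^{-1}|\ln\varrho|+\beta^a)$ for every $a>0$.

\subsection{Necessity of the tail term}

\begin{example}\label{ex}\upshape
Let $d=J=1$ and $\varrho=\beta^2$, and take
\[
L(k)=\operatorname{diag}(1+k^2,\,-1-k^2),\qquad\hat F(f)=(f_+*f_+*f_-,\,0),\qquad k_{*1}=0,\quad k_{*2}=2 .
\]
The group velocities are $0$ and $4$. For an interaction with inputs in $Z_1\cup Z_2$, let $\delta_l$ be the sum of the signs of its inputs from $Z_l$, and let $\zeta$ be the sign of its output. The equation $\phi=0$ reads $\zeta(1+4\delta_2^2)=\delta_1+5\delta_2$, where $|\delta_1|+|\delta_2|\le3$. Its only solutions are $(\delta_1,\delta_2)=(\zeta,0)$ and $(0,\zeta)$, so the spectrum is universally resonance invariant.

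Let $f=(f_0,f_0)$, where $f_0\ge0$ is a nonzero smooth function supported in $(-1/4,1/4)$. Put $h_1(k)=\beta^{-1}f(k/\beta)$ and $h_2=\theta h_1$ with $\theta=\beta^s$. Both are particle-like wavepackets, also in the sense of \cite{BF3}; the second has the pair $(1,k_{*2})$ and consists of its tail alone. The only phase occurring in (\ref{int}) is $k_0^2-k_1^2-k_2^2+k_3^2$. Hence the $L^1$ isometry $u(k)\mapsto\beta u(\beta k)$ turns (\ref{int}) into the same equation with $\varrho=1$. Denoting its solution operator by $\cG_1$, we get
\[
\|D\|_E=\bigl\|\cG_1((1+\theta)f)-\cG_1(f)-\cG_1(\theta f)\bigr\|_E .
\]
By the implicit function theorem $\cG_1$ is differentiable, and $\cG_1'(0)f=f$. Thus $\|D\|_E=\theta\|Y-f\|_E+o(\theta)$, where $Y=\cG_1'(f)f$ solves $Y=f+\cF'(\cG_1(f))Y$. Since $\partial_\tau Y(0)=3\hat F(f)\ne0$, we have $Y\ne f$. Therefore $\|D\|_E\ge c\beta^s$ for some $c>0$ and all small $\beta$. The right-hand side of (\ref{est2}) equals $C\beta^{1-\epsilon}|\ln\beta|$, so (\ref{est2}) fails whenever $s<1-\epsilon$.
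\end{example}

\end{document}
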